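\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cP}{\mathcal{P}}

\title{Truthful Facility Assignment without Resource Augmentation:\\ A Polylogarithmic Approximation in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{truthful facility assignment} problem, agents with private locations in a metric space must be assigned to capacitated facilities, without payments, so that the total distance is small. Serial dictatorships do very well if capacities may be multiplied. With the original capacities, Serial Dictatorship has exponential approximation ratio and Random Serial Dictatorship has polynomial ratio, already on the line.

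We show that in low-dimensional spaces a polylogarithmic ratio needs no extra capacity. We give a truthful-in-expectation mechanism that respects all capacities and has ratio $(\lambda\log N)^{O(1)}$, where $N$ is the total capacity and $\lambda$ is the doubling constant of the set of facilities. The ratio is polylogarithmic on the line, in the plane, and in every normed space of dimension $O(\log\log N)$. No truthful mechanism that uses only rankings can achieve this. Our mechanism steers the agents with the dual prices of a regularized transportation problem that has slightly enlarged capacities. It collects these prices in probability rather than money, and it repays the borrowed capacity in a way that hardly changes anyone's preferences.
\end{abstract}

\section{Introduction}

We consider the \emph{facility assignment problem} of Caragiannis, Filos-Ratsikas, Frederiksen, Hansen and Tan~\cite{source}. Facilities with limited capacities sit at known points of a metric space. Each of $n$ agents reports a point and wants to be assigned close to her true point. A mechanism should make honest reporting optimal, and should keep the \emph{social cost}, the sum of the agents' distances, close to the minimum. Typical examples are school seats, parking places and family doctors. In these settings money is usually unavailable, so the problem belongs to approximate mechanism design without money~\cite{PT}.

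The known truthful mechanisms let the agents take turns choosing the nearest facility with a free seat. In a fixed order this is Serial Dictatorship (SD), whose approximation ratio is $2^n-1$. In a random order it is Random Serial Dictatorship (RSD), whose ratio is at most $n$ and is polynomial even on the line~\cite{source,GK}. The cause is a cascade. An agent takes a seat that somebody else needed, that agent travels twice as far and displaces a third, and so on. Caragiannis et al.\ proved that multiplying all capacities by an integer $g\ge3$ stops the cascade and gives SD a ratio of $g/(g-2)$.

They closed by asking whether a truthful mechanism can beat the greedy ones by using the numerical distances, and not only the rankings they induce. The question has since become more pressing. Charikar et al.~\cite{CHHHR} showed that RSD has ratio $\tilde\Omega(n)$ in general metrics. They also showed, by a construction on the line, that every truthful-in-expectation mechanism that sees only rankings has ratio $2^{\Omega(\sqrt{\log n})}$. For mechanisms that see locations, the best bounds that we know of in the literature are still a lower bound of $3$ and an upper bound of $n$, both from~\cite{source}.

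\subsection{Our results}

We answer the question affirmatively, with an exponential improvement when the facilities lie in a space of low dimension. Our mechanism is truthful in expectation, assigns every agent, never exceeds a capacity, and has approximation ratio $(\lambda\log N)^{O(1)}$. Here $N$ is the total capacity, so $N=n$ for perfect matching, and $\lambda$ is the doubling constant of the facilities. The agents may lie anywhere in the surrounding space. There is no dependence on the ratio of the largest to the smallest distance, and no assumption that capacities are large. Together with~\cite{CHHHR}, this shows that locations are provably more useful than rankings for truthful mechanisms.

As in RSD, agents arrive in random order and choose from a menu, which makes truthfulness immediate. Our menus consist of lotteries. They are designed using a \emph{guide}, a non-truthful online algorithm whose free seats predict where the remaining agents are. We compute a transportation plan from these predictions to the remaining supply, and use its dual prices to make the agents follow it.

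Resource augmentation is the main tool inside this construction. The plan may overuse each facility by a tiny fraction, which keeps the prices low. The overuse is repaid by a random rerouting that varies so slowly over the space that preferences barely change. A price is paid by accepting a small probability of a distant facility. Finally, a convex regularizer makes an agent's choice stable when her location differs from the prediction.

The exponent in our bound is large, and we make no claim about running time. For metrics of high dimension the theorem gives no improvement.

\subsection{Related Work}

Besides~\cite{source}, the closest work concerns the distortion of ordinal matching mechanisms. Anari, Charikar and Ramakrishnan~\cite{ACR} gave a ratio of $O(n^2)$ and a lower bound of $\Omega(\log n)$, and Charikar et al.~\cite{CHHHR} achieved $O(n^{\log_43})$. If the facility locations are known, rankings suffice for a ratio of $3$~\cite{AZ}. None of these upper bounds comes with truthfulness.

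In online transportation, SD and RSD are the greedy algorithm, whose behavior under augmentation was first studied by Kalyanasundaram and Pruhs~\cite{KP}. Our guide is Raghvendra's algorithm~\cite{Rag}, which is $O(\log n)$-competitive in random order. Steering selfish arrivals by posted prices was studied by Cohen et al.~\cite{CEFJ}, and later on trees~\cite{BGKP} and on the line~\cite{AAP}. Those schemes use real money and do not count payments as a cost. Our prices are part of the social cost, and collecting them uses capacity.

Replacing payments by a loss in the allocation goes back to money burning~\cite{HR} and partial allocation~\cite{CGG}. Abebe et al.~\cite{ACGH} adapted it to one-sided matching with utilities. We also use the random partitions of Fakcharoenphol, Rao and Talwar~\cite{FRT}. One of our regularizers is a variant of the shifted multiscale entropy of Bubeck et al.~\cite{BCLLM}.

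\section{Preliminaries}

The facilities occupy a known finite set $F$, with $|F|\ge2$, in a metric space with distance $d$. They have positive integer capacities with sum $N\ge n$. A unit of capacity is a \emph{seat}. Capacities above $n$ can be cut to $n$, so we may assume $N\le n|F|$. We identify an agent with her point $a$, and write $\OPT$ for the minimum social cost. A mechanism is \emph{truthful in expectation} if, whatever the others report, no report gives an agent a smaller expected distance than the truth. Its \emph{approximation ratio} is the supremum of its expected social cost divided by $\OPT$.

The \emph{doubling constant} is the least $\lambda\ge2$ such that every ball of $F$ is covered by $\lambda$ balls of half the radius. We use only the following consequence: a $t$-separated subset of $F$ has $\lambda^{O(1)}$ points within distance $O(t)$ of any point of the space.

\paragraph{Measures and kernels.}
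Nonnegative measures on $F$ are row vectors, and multisets are identified with counting measures. We write $|\mu|$ for the mass, $\one_j$ for a unit point mass, and $\mu\cdot f=\sum_j\mu_jf(j)$. A \emph{lottery} is a measure of mass one. Let $d_a=d(a,\cdot)$ and $d_a^\tau=\min(d_a,\tau)$. For measures of equal mass, $W$ and $W^\tau$ denote the optimal transportation costs for $d$ and $\min(d,\tau)$. Both are norms of the difference, and $|(\mu-\nu)\cdot f|\le\Lip(f)W(\mu,\nu)$.

A \emph{kernel} $K$ is a stochastic matrix on $F$. It acts on measures as $\mu K$ and on functions as $Kf$. Its \emph{displacement} is $\disp_K(j)=(Kd_j)(j)$, and $\disp^\tau_K(j)=(Kd^\tau_j)(j)$. We call $K$ \emph{$\kappa$-gentle} if $\Lip(Kf-f)\le\kappa\Lip(f)$ for all $f$. The following facts are immediate from the definitions and the triangle inequality.
\begin{itemize}
\item A product of $\kappa_i$-gentle kernels is $(\prod_i(1+\kappa_i)-1)$-gentle.
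\item $\mu\cdot\disp_{KT}\le\mu\cdot\disp_K+(\mu K)\cdot\disp_T$.
\item If $K$ is $1$-gentle, then $W(\mu K,\nu K)\le2W(\mu,\nu)$. Also, $\disp_K$ is $3$-Lipschitz, and $\disp_K^\tau$ is $3$-Lipschitz for $\min(d,\tau)$.
\end{itemize}

\paragraph{Parameters.}
Let $M=(\lambda\log_2N)^{C_0}$ and $\zeta=N^{-2}M^{-100}$. The notation $O(\cdot)$ hides absolute constants, and $A\lesssim B$ means $A\le\lambda^{O(1)}\log^{O(1)}(1/\zeta)\,B$. We fix the absolute constant $C_0$ so large that every factor hidden in this way in the paper is at most $M/100$. Set
\[
\beta=M^{-2},\quad \gamma=M^{-4},\quad \eta=M^{-17},\quad L=M^{12},\quad P=M^{15},\quad \Lambda=M^{23}.
\]

\paragraph{Three tools.}
By~\cite{FRT}, there is a random sequence of nested partitions $(\cP_i)_{i\in\mathbb Z}$ of $F$ with the following properties. Clusters of $\cP_i$ have diameter at most $2^i$, and $\cP_i=\{F\}$ when $2^i\ge\diam F$. Moreover, $d_\cP(j,j')=\sum_i2^i\,[\cP_i\text{ separates }j,j']$ has expectation $O(\log N)\,d(j,j')$. Consequently, for $\tau\in(0,\infty]$,
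\begin{equation}\label{eq:frt}
W^\tau(\mu,\nu)\le\E\sum_{2^i\le\tau}2^i\sum_{C\in\cP_i}|\mu(C)-\nu(C)|\le O(\log N)\,W^\tau(\mu,\nu).
\end{equation}
For the left inequality, match mass inside clusters from the bottom up. For the right one, consider each pair of an optimal coupling.

The other two tools are proved in the Appendix.

\begin{lemma}[The guide, after \cite{Rag}]\label{lem:guide}
There is a deterministic online algorithm that gives each arriving agent a free seat and has expected cost $O(\log N)\,\OPT$ in uniformly random order. At all times, the remaining agents can be matched to its free seats at cost at most $\OPT$ plus its cost so far.
\end{lemma}

\begin{lemma}[Repaying borrowed capacity]\label{lem:kernel}
Let $|\mu|=|\nu|\le N$ and $\mu\le(1+\xi)\nu$, with $\xi\le1$. There is an $O(\xi\log N)$-gentle kernel $K$ with $\mu K=\nu$ and all diagonal entries at least $1/(1+\xi)$, such that
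\[
\mu\cdot\disp_K\lesssim W(\mu,\nu)\qquad\text{and}\qquad \mu\cdot\disp_K^\tau\lesssim W^\tau(\mu,\nu)+N\zeta\tau\quad\text{for all }\tau>0.
\]
\end{lemma}

\section{Approximation Guarantees without Augmentation}

\begin{theorem}\label{thm:main}
There is a truthful-in-expectation mechanism for facility assignment that uses no payments, respects the original capacities in every outcome, and has approximation ratio $(\lambda\log N)^{O(1)}$.
\end{theorem}

\begin{corollary}
For facilities in an $r$-dimensional normed space, the ratio is $2^{O(r)}\log^{O(1)}N$. In particular, it is polylogarithmic on the line and whenever $r=O(\log\log N)$.
\end{corollary}

The proof has four steps.
\begin{enumerate}
\item We define the mechanism, and show that it is feasible and truthful.
\item We show that an agent's choice either is close to the plan, or can be absorbed by spare capacity, apart from some exceptional cases.
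\item We deduce that the distance between the predictions and the supply grows very slowly, so that errors do not cascade.
\item We bound the social cost in terms of this distance and the prices.
\end{enumerate}

\subsection{The mechanism}

The agents are served one per step in uniformly random order, and $k$ denotes the number not yet served. Each agent is given a lottery. The state consists of:
\begin{itemize}
\item the multiset $H$ of free seats of the guide, whose members we call \emph{proxies};
\item a \emph{nominal supply} $s$ with $|s|=|H|$, and a kernel $T$, such that the unallocated capacity is $sT$;
\item a nondecreasing \emph{budget} $\omega$ and a nonincreasing \emph{cap} $\tau$.
\end{itemize}
Initially $H$ and $s$ are the multiset of all seats, $T$ is the identity, $\omega=0$ and $\tau=2\diam F$. We write $X=W^\tau(H,s)$.

\paragraph{The plan.}
For a convex function $R$ on lotteries, specified below, let $v_h(x)=x\cdot d_h+R(x)-R(\one_h)$. The plan gives each proxy $h$ a weight $w_h\in[0,1]$ and a lottery $x_h$, and solves
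\begin{equation}\label{eq:P}
\text{minimize }\sum_{h\in H}\big(w_hv_h(x_h)+(1-w_h)\tau\big)\quad\text{subject to }\sum_{h\in H}w_hx_h\le(1+\eta)s.
\end{equation}
This program is convex in the variables $w_h$ and $w_hx_h$, with a Lipschitz objective and linear constraints. Let $V$ be its value and $q\ge0$ an optimal multiplier. Put $u_h=\min\{\tau,\min_x(v_h(x)+x\cdot q)\}$ and $c_h=x_h\cdot d_h$. By duality:
\begin{itemize}
\item $V=\sum_hu_h-(1+\eta)s\cdot q$, and $q$ vanishes where capacity is unused;
\item $w_h>0$ implies $u_h=v_h(x_h)+x_h\cdot q$, and $w_h<1$ implies $u_h=\tau$.
\end{itemize}
For $R=0$, the value is the minimum of $W^\tau(H,\mu)$ over $\mu\le(1+\eta)s$ with $|\mu|=|H|$.

\paragraph{The regularizer.}
We take $R=R_1+R_2$. Define $\varphi$ on $[0,1]$ by $\varphi(0)=\varphi(1)=0$ and $\varphi''(\xi)=1/(\min(\xi,1-\xi)+\zeta)$, and let
\[
R_1(y)=M^{-8}\,\E\sum_{i:\,2^i<\diam F}2^i\sum_{C\in\cP_i}\varphi(y(C)).
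\]
The term $R_1$ is a small reward for spreading a lottery. The term $R_2$ is a congestion charge near places where proxies may have to move.

Steps are grouped into \emph{batches}, and $R_2$ is fixed at the start of each batch. Let $H_0$ be the proxies at that time. Let $q^0$ be an optimal multiplier of \eqref{eq:P} with $R=0$, let $u^0(h)=\min\{\tau,\min_j(d(h,j)+q^0_j)\}$, and let $u_{\max}=\max_{H_0}u^0$. For each power of two $t\in[\zeta u_{\max},u_{\max}]$, fix a maximal $t$-separated subset of $F$. A pair $(t,v)$ with $v$ in this subset is a \emph{site}. Define
\[
g_{t,v}(a)=\min\{1,(3-d(a,v)/t)^+\},\qquad \psi_{t,v}(j)=\frac{(2-d(j,v)/t)^+}{\sum_{v'}(2-d(j,v')/t)^+}.
\]
Then $\psi_{t,v}\le g_{t,v}$ on $F$. By the doubling property,
\begin{equation}\label{eq:bumps}
\sum_vt\,|g_{t,v}(a)-g_{t,v}(a')|\lesssim\min\{d(a,a'),t\},
\end{equation}
and the same holds for $\psi$ on $F$.

The \emph{clients} of $(t,v)$ are the $h\in H_0$ with $u^0(h)\ge t$ and $d(h,v)\le1000t$. Let $n_{t,v}$ be their number. A site with clients is \emph{light} if $H_0\cdot g_{t,v}\le\Lambda n_{t,v}$, and \emph{heavy} otherwise. Let
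\[
R_2(y)=M^{-5}\sum_{(t,v)\text{ light}}t\,(y\cdot\psi_{t,v})^2.
\]

Since $|\varphi'|\lesssim1$, the gradient $\nabla R_1(y)$ is an $M^{-7}$-Lipschitz function on $F$. Since there are $\lesssim1$ scales $t$, the gradient $\nabla R(y)$ is $\gamma$-Lipschitz. Hence $v_h$ is $(1+\gamma)$-Lipschitz for $W$, and
\begin{equation}\label{eq:R}
|v_h(x)-x\cdot d_h|\le\gamma\,x\cdot d_h,\qquad -M^{-7}x\cdot d_h\le R_1(x)\le0,\qquad 0\le R_2\le u_{\max}.
\end{equation}

Even with capacity $s$ in place of $(1+\eta)s$, the program has value at most $(1+\gamma)X$. As $-q$ is a subgradient of the value, $\eta\,s\cdot q\le(1+\gamma)X$. The same argument applies with $R=0$. So, if $Y$ denotes the value of $X$ when $R_2$ was fixed,
\begin{equation}\label{eq:frugal}
V\le(1+\gamma)X,\qquad\sum_{h\in H}u_h\le\frac{2X}\eta,\qquad\sum_{h\in H_0}u^0(h)\le\frac{2Y}\eta.
\end{equation}
Each $h$ is a client of $\lambda^{O(1)}$ sites at each scale $t\le u^0(h)$. Therefore
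\begin{equation}\label{eq:clients}
\sum_{(t,v)}t\,n_{t,v}\lesssim\frac Y\eta\qquad\text{and}\qquad\sum_{h\in H}R_2(\one_h)\lesssim\frac{\Lambda Y}\eta.
\end{equation}

\paragraph{The spread.}
The \emph{spread} $S$ is the largest power of two $t$ such that every ball of radius $t$ centered in $F$ misses at least $P\omega/t$ proxies. We set $S=\infty$ if $\omega=0$, and $S=0$ if there is no such $t$. The spread never increases, and $S>0$ implies $S\ge P\omega/N$. It tells us how far away we can send agents in order to charge them.

\paragraph{A step.}
\begin{enumerate}
\item Set $\omega\leftarrow\max\{\omega,20X/\eta\}$ and compute $S$. If $S=0$, give every remaining agent the lottery $sT/|H|$ and stop. Otherwise let $\tau'=2\diam F$ if $S\ge L\omega$, and $\tau'=S/L$ if $S<L\omega$.
\item If this is the first step, or $\tau'\ne\tau$, or the current batch has reached its quota, start a new batch as follows. Choose $\mu\le(1+\eta)s$ of mass $|H|$ minimizing $W^\tau(H,\mu)$. Take $K$ with $\mu K=s$ from Lemma~\ref{lem:kernel}, and set $(s,T,\tau)\leftarrow(\mu,KT,\tau')$. Then fix $R_2$, and set the quota to $\max\{1,\lfloor\beta k\rfloor\}$ steps.
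\item Solve \eqref{eq:P}. Use spare capacity to extend $\sum_hw_hx_h$ to a measure $\mu\le(1+\eta)s$ of mass $|H|$. If any mass was added, let $x_\emptyset$ be the added part, normalized. Take $K$ with $\mu K=s$ from Lemma~\ref{lem:kernel}, and the lottery $z$ from Lemma~\ref{lem:bank} below. For a lottery $y$ define
\[
p(y)=(y\cdot q+R(y))^+,\qquad D(y)=\sum_{j,j'}y_jz_{j'}d(j,j'),\qquad b(y)=\frac{p(y)}{D(y)},
\]
and $e(y)=(1-b(y))y+b(y)z$. We call $p(y)$ the \emph{price} of $y$.
\item For $\theta\in[0,1)$ let $I=\{h:w_h>\theta\}$. The \emph{menu} for $\theta$ consists of the $x_h$ with $h\in I$, together with $x_\emptyset$ if $I\ne H$. Let $y$ be an entry for which $e(y)KT$ has the least expected distance from the agent's reported point. Let $\bar y$ and $\bar e$ be the averages of $y$ and $e(y)$ over uniform $\theta$, and let $p^*$ be the maximum of $p(y)$ over $\theta$. The agent receives $\bar eKT$.
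\item Pass the report to the guide, which removes a proxy $h^*$ from $H$. Let $s'=(\mu-\bar y)K$. Take $G$ with $s'G=(\mu-\bar e)K$ from Lemma~\ref{lem:kernel}, and set $(s,T,\omega)\leftarrow(s',GT,\omega+p^*)$.
\end{enumerate}

At the end, the lotteries form a fractional assignment. By the Birkhoff--von Neumann theorem, we can output a random feasible assignment with these marginals.

\subsection{Feasibility and truthfulness}

Item 2 does not increase $X$. So in item 3 we have $X\le\eta\omega/20$, and by \eqref{eq:frugal} both $\sum u_h$ and $\sum u^0(h)$ are at most $\omega/10$. If $w_h>0$, then $x_h\cdot q+R(x_h)=u_h-c_h+R_2(\one_h)$. Also $x_\emptyset\cdot q=0$. Since $\min\{\tau,\omega\}\le S/L$, it follows that
\begin{equation}\label{eq:price}
p(x_h)\le u_h+R_2(\one_h),\qquad u_h\le S/L,\qquad\text{every menu price is at most }\min\{\omega,2\tau,2S/L\}.
\end{equation}
If $\omega=0$, all menu prices vanish, so $z$ plays no role and we take $b=0$. If $\tau=2\diam F$, then all $w_h=1$, because some $q_j$ is zero and so $u_h<\tau$.

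\begin{lemma}\label{lem:bank}
Suppose $\omega>0$ and $S>0$. There are a lottery $z$ and a number $m\ge\max\{1,P\omega/(2S)\}$ such that $mz\le\sum_{h:w_h=1}x_h$ and $z\cdot d_j\ge S/16$ for all $j\in F$. In particular, $b\le32/L$ on the menu.
\end{lemma}

\begin{proof}
Let $\nu\ge\max\{1,P\omega/S\}$ be the least number of proxies missed by a ball of radius $S$, and let $\alpha=\sum_{w_h=1}x_h$. At most $L\omega/S$ proxies have $w_h<1$, since each has $u_h=\tau=S/L$. The plan moves mass at most $2\omega/S$ by $S/2$ or more. So $\alpha$ has mass at least $3\nu/4$ outside every ball of radius $S/2$. Since $|H|\ge\nu+1$, the integer $|\alpha|$ is at least $2$.

Let $z_1=\alpha/|\alpha|$, and let $o\in F$ minimize $z_1\cdot d_o$. By the triangle inequality, $z_1\cdot d_j\ge d(j,o)/2$ for every $j$. Let $z_2$ be the normalized restriction of $\alpha$ to the points farther than $S/2$ from $o$, and let $z=(z_1+z_2)/2$. If $d(j,o)\ge S/4$, then $z_1\cdot d_j\ge S/8$. Otherwise $z_2\cdot d_j\ge S/4$. Finally,
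\[
z\le\Big(\frac1{2|\alpha|}+\frac2{3\nu}\Big)\alpha\le\min\{1,2/\nu\}\,\alpha,
\]
so $m=\max\{1,\nu/2\}$ works.
\end{proof}

For each $\theta$, let $\mu^\theta=\sum_{h\in I}x_h+(|H|-|I|)x_\emptyset$. Its average over $\theta$ is $\mu$, and $y\le\mu^\theta$ for every menu entry $y$.

\begin{lemma}\label{lem:feasible}
The mechanism is well defined, feasible and truthful in expectation. There are at most $M^3$ batches. The kernel $KT$ in item 4 is always $M^{-12}$-gentle. At any time, $s$ is at most twice any earlier value of $s$.
\end{lemma}

\begin{proof}
We have $z-y\le(\mu^\theta-y)/m$, because $mz\le\mu^\theta$ and $m\ge1$. Hence $\mu^\theta-e(y)\ge(1-b(y)/m)(\mu^\theta-y)$. Averaging gives
\[
\mu-\bar e\ge(1-\delta)(\mu-\bar y)\ge0,\qquad\text{where }\delta=\frac{16p^*}{Sm}.
\]
So the agent's lottery fits in the unallocated capacity $\mu KT$, and $(\mu-\bar e)KT$ remains. Lemma~\ref{lem:kernel} applies to $G$ with $\xi=2\delta$, and the invariant on $sT$ is preserved.

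Fix the order. An agent's menus depend only on earlier reports. She receives the best entry of each for her reported point, and her lottery is never revised. So the mechanism is truthful in expectation.

A completed batch multiplies $k$ by at most $1-\beta/2$. A batch ends early only when $\tau$ changes, and this requires $P\omega/N\le S<L\omega$. Since $S$ is a nonincreasing power of two and $\omega$ is nondecreasing, this happens $O(\log N)$ times. So there are $\lesssim M^2$ batches. Items 3--5 do not increase $s$, and $(1+\eta)^{M^3}\le2$.

It remains to bound $\sum\delta$. Steps with $\omega\le S/(NP)$ have $\delta\le16/(NP)$, as $p^*\le\omega$. In the other steps $S/(NP)<\omega\le SN/P$, so by monotonicity their values of $\omega$ lie within a factor $N^2$. For these steps,
\[
\delta\le\frac{32p^*}{P\omega}\le\frac{64}P\ln\Big(1+\frac{p^*}\omega\Big).
\]
Hence $\sum\delta\lesssim1/P$. The gentleness parameters of the factors of $KT$ thus sum to $\lesssim M^3\eta+1/P$, which proves the claim.
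\end{proof}

\subsection{The choice of a single agent}

From now on all reports are truthful. Let
\[
Z=\OPT+(\text{cost of the guide so far})+M^{-100}\omega,
\]
which is nondecreasing. At each step, fix a matching of the remaining agents into $H$ of cost at most $Z$, as in Lemma~\ref{lem:guide}. It is used only in the analysis. Let $a$ be the arriving agent and $h$ her partner, and put
\[
\varepsilon=d(a,h),\qquad\varepsilon^*=d(a,h^*),\qquad\err=M^{12}(\varepsilon+\varepsilon^*+Z/k).
\]
Given the past, $\E\varepsilon\le Z/k$, and $\E f(h)\le\frac1k\sum_{h'\in H}f(h')$ for every $f\ge0$. Note also that $N\zeta\omega\le Z/k$.

If $w_h>0$, write $x=x_h$, $c=c_h$ and $\bar u=c+x\cdot q$. Then $\bar u\le2u_h$. The \emph{regret} of a lottery $y$ is $\reg(y)=v_h(y)+y\cdot q-u_h\ge0$. Call $j$ \emph{far} if $d(h,j)>4\bar u$. Let $B(y)=R(y)-R(x)-(y-x)\cdot\nabla R(x)$ be the Bregman divergence of $R$.

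\begin{lemma}\label{lem:regret}
If $w_h>0$, then $x$ has no mass on far points, and every lottery $y$ satisfies
\begin{align}
\reg(y)&\ge B(y)+\tfrac12\textstyle\sum_{j\text{ far}}y_jd(h,j),\label{eq:breg}\\
W(y,x)&\le c/10+M^{10}\reg(y)+N\zeta\omega.\label{eq:stable}
\end{align}
\end{lemma}

\begin{proof}
Let $f=d_h+q+\nabla R(x)$. By optimality, $x$ is supported on the minimizers of $f$, and $\reg(y)=B(y)+y\cdot(f-\min f)$. Since $\nabla R(x)$ is $\gamma$-Lipschitz,
\[
f(j)-\min f=f(j)-x\cdot f\ge(1-\gamma)d(h,j)-(1+\gamma)\bar u.
\]
For far $j$ this is at least $d(h,j)/2$. This proves the first claim and \eqref{eq:breg}.

In an optimal coupling for $W^{8\bar u}(y,x)$, only pairs with a far endpoint $j$ are truncated, and such a pair has length at most $2d(h,j)$. So $W(y,x)\le W^{8\bar u}(y,x)+4\reg(y)$.

For a cluster $C$, put $\Delta=|y(C)-x(C)|$ and $\xi=\min\{x(C),1-x(C)\}$. The Bregman divergence $B_C$ of $\varphi$ from $x(C)$ to $y(C)$ is at least $\Delta^2/(2(\xi+\Delta+\zeta))$. It follows that
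\[
\Delta\le(\xi+\zeta)/M+4MB_C.
\]
Substitute this into the left inequality of \eqref{eq:frt}. Since $\xi\le|x(C)-\one_h(C)|$, the right inequality of \eqref{eq:frt} bounds the $\xi$ terms by $O(\log N)c/M\le c/10$. The $\zeta$ terms sum to at most $16\bar uN\zeta/M\le N\zeta\omega$. The $B_C$ terms sum to at most $4M^9B(y)$.
\end{proof}

The next lemma says that the chance of receiving $z$ acts almost exactly like money.

\begin{lemma}\label{lem:choice}
Fix $\theta$, and let $y$ be the chosen entry.
\begin{enumerate}
\item[(a)] For every entry $x'$ of the menu, $y\cdot d_h+p(y)=O(x'\cdot d_h+p(x')+\varepsilon)$. The agent's cost is at most $\disp_{KT}(h)+O(x'\cdot d_h+p(x')+\varepsilon)$.
\item[(b)] If $h\in I$, then $\reg(y)\le4\varepsilon+M^{-11}W(y,x)+\max\{0,-x\cdot q-R(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=KTd_h-\disp_{KT}(h)$. Then $f(h)=0$, and $f-d_h$ is $M^{-12}$-Lipschitz. In particular $d_h/2\le f\le2d_h$. The agent's cost for an entry $x'$ is $\disp_{KT}(h)+e(x')\cdot f$, up to an additive error $\varepsilon$. Hence
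\begin{equation}\label{eq:choice}
e(y)\cdot f\le e(x')\cdot f+2\varepsilon.
\end{equation}
For every entry $x'$ we have $|z\cdot d_h-D(x')|\le x'\cdot d_h$ and $b(x')\le32/L$. So $e(x')\cdot d_h$ is within a factor $2$ of $x'\cdot d_h+p(x')$. This gives (a).

For (b), the case $\omega=0$ follows directly from \eqref{eq:choice}. Otherwise put $\varrho(x')=(z-x')\cdot f/D(x')$, so that $e(x')\cdot f=x'\cdot f+p(x')\varrho(x')$. As $W(z,x)\le D(x)$ and $c\le2S/L$,
\[
|\varrho(x)-1|\le M^{-12}+2c/D(x)=O(M^{-12}).
\]
Also $(\varrho(y)-\varrho(x))D(y)=(x-y)\cdot f+\varrho(x)(D(x)-D(y))$, which has absolute value at most $4W(y,x)$. Thus \eqref{eq:choice} gives
\[
\varrho(x)\big(p(y)-p(x)\big)+(y-x)\cdot f\le2\varepsilon+4b(y)W(y,x).
\]
Divide by $\varrho(x)$. Since $f/\varrho(x)-d_h$ is $O(M^{-12})$-Lipschitz, we obtain
\[
p(y)-p(x)+(y-x)\cdot d_h\le4\varepsilon+M^{-11}W(y,x).
\]
The claim follows from the definition of $p$.
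\end{proof}

Let $\sigma=(1+\eta)s-\mu\ge0$ be the spare capacity. A heavy site \emph{fails} in the current step if $\sigma\cdot g_{t,v}<2$. A proxy $h$ with $w_h>0$ is \emph{exposed} if $c_h>2u^0(h)$, or if it is a client of a failed site with $t>c_h/200$. Let $V'$ be the value of \eqref{eq:P} for $H-h^*$ and $s'$, with the same $\tau$ and $R$.

\begin{lemma}\label{lem:step}
In every step,
\begin{align}
V'&\le V+O(w_hc_h)\,[h\text{ is exposed}]+\err,\label{eq:drift}\\
\bar y\cdot d_h^\tau&\le O\big(w_hc_h+(1-w_h)\tau\big)+\err.\label{eq:move}
\end{align}
\end{lemma}

\begin{proof}
Replacing one proxy by another at distance $r$ changes the value by at most $2r$. So, at a loss of $2(\varepsilon+\varepsilon^*)$, we may bound the value for $H-h$ instead.

Put $\sigma'=(1+\eta)s'-(\mu-\bar y)$. The diagonal of $K$ is at least $1/(1+\eta)$. Hence $\sigma'\ge0$, and $\sigma-\sigma'=(1+\eta)\bar yK-\bar y$ is a nonnegative measure of mass $\eta$.

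For each $\theta$, consider the plan in which the proxies of $I$ have weight $1$ and the others have weight $0$. Its average value is $V$. We turn it into a plan for $H-h$ that uses at most $\mu^\theta-y+\sigma'$. The average of these plans is feasible for the new program, so by convexity it suffices to bound their change in value.

First, some easy cases. If $y$ is the entry $x_\emptyset$, or the entry of $h$ itself, we just delete $h$. If $h\notin I$ and $y=x_{h'}$, we delete $h$ and give $h'$ weight $0$. In these cases the value does not increase.

There remains the case where $h\in I$ and $y=x_{h'}$ with $h'\ne h$. We delete $h$, and give $h'$ a lottery $y'\le x+\sigma'$. The value changes by at most
\begin{equation}\label{eq:change}
(1+\gamma)W(y,y')-(1-\gamma)c.
\end{equation}
We now choose $y'$. Along the way we bound $y\cdot d_h$, for any chosen entry $y$ with $h\in I$. This proves \eqref{eq:move}, since $y\cdot d_h^\tau\le\tau$ when $h\notin I$.

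\emph{Case 1: $x\cdot q+R(x)\ge0$.} Lemma~\ref{lem:choice}(b) and \eqref{eq:stable} give
\[
W(y,x)\le c/5+5M^{10}\varepsilon+2N\zeta\omega.
\]
Taking $y'=x$ gives both bounds.

\emph{Case 2: $x\cdot q+R(x)<0$.} Here the plan would need a subsidy, which we cannot pay. By \eqref{eq:R}, the subsidy and $x\cdot q$ are at most $M^{-7}c$. So $\bar u\le1.01c$ and $p(x)=0$. Lemma~\ref{lem:choice} gives
\[
y\cdot d_h=O(c+\varepsilon),\qquad\reg(y)\le5\varepsilon+2M^{-7}c.
\]
The first bound yields \eqref{eq:move}. It also shows that $y'=x$ suffices if $h$ is exposed, or if $c\le200\zeta u_{\max}$.

Otherwise let $t$ be the power of two in $(c/200,c/100]$. Then $\zeta u_{\max}\le t\le u^0(h)$. Call a site $(t,v)$ \emph{near} if $d(h,v)\le5c$. There are $\lambda^{O(1)}$ near sites, $h$ is a client of each, and none of them fails.

Split $y$ and $x$ into the pieces $\psi_{t,v}y$ and $\psi_{t,v}x$ (pointwise products), of masses $\alpha_v$ and $\xi_v$. Transport mass $\min\{\alpha_v,\xi_v\}$ of the first piece to the second, over distance at most $4t$. The excess $(\alpha_v-\xi_v)^+$ is handled as follows.
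\begin{itemize}
\item If the site is near and heavy, then $\sigma'$ has mass at least $1$ within $3t$ of $v$. We send the excess to a scaled copy of one such unit, over distance at most $5t$. The excesses sum to at most $1$, so together they use at most $\sigma'$.
\item If the site is not near, its piece of $y$ lies on far points. We send it to unused mass of $x$. By \eqref{eq:breg}, the total cost is at most $4\reg(y)$.
\item If the site is near and light, we send the excess to unused mass of $x$, over distance at most $10c$. The contribution of $R_2$ to \eqref{eq:breg} gives $M^{-5}t\sum_{\text{light}}(\alpha_v-\xi_v)^2\le\reg(y)$. By Cauchy--Schwarz and AM--GM, the total cost is at most
\[
10c\sqrt{\lambda^{O(1)}M^5\reg(y)/t}\le c/20+M^6\reg(y).
\]
\end{itemize}
There is enough unused mass of $x$, since $|x|=|y|$. The resulting lottery $y'$ satisfies
\[
W(y,y')\le c/10+2M^6\reg(y)\le c/5+M^7\varepsilon.
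\]
So \eqref{eq:change} is at most $2M^7\varepsilon$.
\end{proof}

\subsection{The growth of the error}

Let $Z_{\rm end}$ and $\omega_{\rm end}$ denote final values. For a step, define
\[
J=\bar y\cdot d_h^\tau+w_hc_h+\disp_K^\tau(h)+\err.
\]
We track three quantities: $X$, $V$, and the dual bound
\[
\Phi=\sum_{h\in H}u^0(h)-(1+\eta)\,s\cdot q^0.
\]
In items 3--5 of a step,
\begin{equation}\label{eq:J}
X\text{ and }V\text{ increase by at most }O(J),\text{ and }\Phi\text{ decreases by at most }O(J).
\end{equation}
For $V$ this is \eqref{eq:drift}. For $X$, the increase is at most $d(h,h^*)+\bar y\cdot Kd_h^\tau$, and $Kd_h^\tau\le\disp_K^\tau(h)+2d_h^\tau$. For $\Phi$, the decrease is at most $d(h,h^*)+u^0(h)-\bar y\cdot q^0$, because $(1+\eta)\bar yK\ge\bar y$. This is at most $d(h,h^*)+\bar y\cdot d_h^\tau$.

Both $W^\tau(H,\mu)$ and $W^\tau(\mu,s)$ are $O(X)$. So Lemma~\ref{lem:kernel} and the Lipschitz property of $\disp_K^\tau$ give $\sum_{h\in H}\disp^\tau_K(h)\lesssim X+N\zeta\omega$. Here we used that either $\tau<\omega$, or $\tau=2\diam F$ and the untruncated bound applies. With \eqref{eq:move}, this shows that, given the past,
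\begin{equation}\label{eq:EJ}
\E J\lesssim X/k+\E\,\err.
\end{equation}

\begin{lemma}\label{lem:batch}
Condition on the history at the start of a batch, and let $\bar Z$ be the conditional expectation of $Z_{\rm end}$. Let $X_i$ and $J_i$ refer to the $i$-th step of the batch, and be zero if it is not executed. Let $Y'$ be the value of $Y$ for the next batch, or zero if there is none. Then
\[
\E X_i\le2Y+M^{13}\bar Z,\qquad\E\sum_iJ_i\lesssim Y+M^{13}\bar Z,\qquad\E Y'\le(1+M^{-3})Y+M^{14}\bar Z.
\]
\end{lemma}

\begin{proof}
The sum of $1/k$ over the batch is at most $1$, and it is at most $2\beta$ if the quota exceeds one. The terms $\err$ have expected sum at most $3M^{12}\bar Z$.

Let $J_{<i}=\sum_{i'<i}J_{i'}$, which is zero if the quota is one. By \eqref{eq:J}, $X_i\le Y+O(J_{<i})$. By \eqref{eq:EJ}, $\E J_{<i}\lesssim\beta\max_{i'}\E X_{i'}+M^{12}\bar Z$. These two inequalities give the first two claims, and also
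\begin{equation}\label{eq:early}
\E J_{<i}\lesssim\beta Y+M^{12}\bar Z.
\end{equation}
For the last claim we bound the total cost $\sum w_hc_h$ of the exposed proxies at step $i$.

\emph{Proxies with $c_h>2u^0(h)$.} We have $u^0(h)\le\tau$ and $u^0(h)\le c_h+x_h\cdot q^0$. So feasibility of the plan and \eqref{eq:R} give
\[
V-\Phi\ge\sum_hw_h\big(c_h+x_h\cdot q^0-u^0(h)\big)-\gamma\sum_hw_hc_h\ge\frac12\sum_{c_h>2u^0(h)}w_hc_h-O(\gamma X_i).
\]
At the start of the batch, $\Phi$ is the value of the program with $R=0$, so $V-\Phi\le\gamma Y$. By \eqref{eq:J}, these proxies have total cost $O(\gamma Y+\gamma X_i+J_{<i})$.

\emph{Clients of failed sites.} Their total cost is at most $200\sum_{\text{failed}}t\,n_{t,v}$. Fix a heavy site, and write $g=g_{t,v}$ and $\Gamma=H_0\cdot g>\Lambda n_{t,v}$. Let $A$ be the multiset of agents remaining at the start of the batch. We claim that failure implies one of the following:
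\begin{enumerate}
\item[(i)] $2|(s-H)\cdot g|+|(\mu-H)\cdot g|\ge\eta\Gamma/4$;
\item[(ii)] $\sum|g(h^*)-g(a)|\ge\Gamma/4$, summed over the earlier steps of the batch;
\item[(iii)] $\sum_{a\in A}g(a)>2\Gamma$;
\item[(iv)] $\sum_{a\in A}g(a)\le2\Gamma$, but the first $\lfloor\beta|A|\rfloor$ arrivals have $\sum g(a)\ge\Gamma/4$.
\end{enumerate}
Indeed, if (ii)--(iv) are all false, then $H\cdot g\ge\Gamma/2$. Since
\[
\sigma\cdot g=\eta H\cdot g+(1+\eta)(s-H)\cdot g-(\mu-H)\cdot g
\]
and $\eta\Gamma\ge8$, failure then forces (i).

Now apply \eqref{eq:bumps} at each of the $\lesssim1$ scales, all of which satisfy $t\le\tau$. The sites with (i) have $\sum t\,n_{t,v}\lesssim X_i/(\eta\Lambda)$. The sites with (ii) have $\sum t\,n_{t,v}\lesssim Z/\Lambda$. The same bound holds for (iii), by the matching of $A$ into $H_0$.

In (iv), the sum is over a uniformly random sample without replacement. Its mean and variance are at most $2\beta\Gamma$, so by Chebyshev's inequality (iv) has probability at most $1/\Lambda$. With \eqref{eq:clients},
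\[
\E\sum_{\text{failed}}t\,n_{t,v}\lesssim M^{-6}(Y+\E X_i)+\bar Z.
\]

We now sum \eqref{eq:drift} over the batch. At each step the two bounds above are weighted by $1/k$. The terms $J_{<i}$ occur only if these weights sum to at most $2\beta$, so by \eqref{eq:early} they contribute $\lesssim\beta^2Y+M^{12}\bar Z$. As $\beta^2=\gamma=M^{-4}$, the expected increase of $V$ over the batch is $\lesssim M^{-4}Y+M^{13}\bar Z$. Finally, $V\le(1+\gamma)Y$ at the start, and by item 2, $Y'$ is at most $1/(1-\gamma)$ times the last value of $V'$.
\end{proof}

\begin{lemma}\label{lem:budget}
Both $\E\omega_{\rm end}$ and $\E Z_{\rm end}$ are at most $M^{O(1)}\OPT$.
\end{lemma}

\begin{proof}
The first batch has $Y=0$, and there are at most $M^3$ batches. By Lemma~\ref{lem:batch}, every batch has $\E Y\le3M^{17}\E Z_{\rm end}$.

If $w_h=1$, then Lemma~\ref{lem:choice}(a) and \eqref{eq:price} give $p^*=O(u_h+R_2(\one_h)+\varepsilon)$. If $w_h<1$, then $p^*\le2\tau=2u_h$. By \eqref{eq:frugal} and \eqref{eq:clients}, given the past,
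\[
\E p^*\lesssim\big(X/\eta+\Lambda Y/\eta+Z\big)/k.
\]
Moreover, $\omega_{\rm end}\le\sum p^*+(20/\eta)\max X$, and $\max X=O(\sum J)$ by \eqref{eq:J}. Summing over the batches with Lemma~\ref{lem:batch}, we get $\E\omega_{\rm end}\le M^{61}\E Z_{\rm end}$.

By Lemma~\ref{lem:guide}, $\E Z_{\rm end}\le O(\log N)\OPT+M^{-100}\E\omega_{\rm end}$. Both expectations are finite, since there are finitely many orders. The lemma follows.
\end{proof}

\subsection{The social cost}

So far, distances above $\tau$ have been ignored. The last lemma shows that this loses little, because the spread is small only when few seats are remote.

\begin{lemma}\label{lem:tail}
Suppose $S<L\omega$ in the current step. If $\alpha,\alpha'\le H+2s$ both have mass $w>0$, then
\[
\frac1w\sum_{j,j'}\alpha_j\alpha'_{j'}d(j,j')\lesssim wS+P\omega.
\]
Consequently, in every step, any $\alpha,\alpha'\le H+2s$ of equal mass satisfy $W(\alpha,\alpha')\lesssim L\,W^\tau(\alpha,\alpha')+P\omega$. This holds both before and after item 2.
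\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty w\Pr[d(j,j')>r]\,dr$, for independent $j\sim\alpha/w$ and $j'\sim\alpha'/w$. We use throughout that $H$ only shrinks, $\omega$ only grows, and $s$ at most doubles.

\emph{Large $r$.} Consider item 1 of the first step with $S<L\omega$, and let $\omega_0$ be the budget then. The cap was still $2\diam F$, so $W(H,s)\le\omega_0$. Let $t_0$ be the power of two in $(P\omega_0,2P\omega_0]$. As $t_0>S$, some ball of radius $t_0$ and center $o$ missed fewer than $P\omega_0/t_0<1$ proxies. So it contains all of $H$, and from then on $s\cdot(d_o-t_0)^+\le2\omega_0$. Hence the range $r>4t_0$ contributes $O(\omega)$.

\emph{Intermediate $r$.} Let $t$ be a power of two with $\max\{S,P\omega/N\}<t\le t_0$. There are $O(\log N)$ such $t$. Consider item 1 of the first step in which the spread was below $t$. Some ball of radius $t$ then missed at most $P\omega/t$ proxies. The cap was still at least $t/L$ or equal to $2\diam F$, and $X\le\omega$. So $s$ had mass at most $(P+L)\omega/t$ outside the concentric ball of radius $2t$. It follows that $\alpha$ and $\alpha'$ have mass $O(P\omega/t)$ outside that ball. The range $4t<r\le8t$ therefore contributes $O(P\omega)$.

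\emph{Small $r$.} The remaining values satisfy $r\le8\max\{S,P\omega/N\}$, and contribute $O(wS+P\omega)$.

For the consequence, there is nothing to prove if $\tau=2\diam F$. Otherwise $S\le L\tau$. Take an optimal coupling for $W^\tau$. Its pairs longer than $\tau$ have mass $w\le W^\tau/\tau$, and we recouple them independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:feasible}, only the ratio remains to be bounded.

By Lemmas~\ref{lem:kernel} and~\ref{lem:tail}, the kernels $K$ of items 2 and 3 satisfy $\mu\cdot\disp_K\lesssim W(\mu,s)\lesssim P\omega$. Likewise $W(H,\mu)\lesssim P\omega$. The kernel $G$ satisfies $s'\cdot\disp_G\lesssim W(\bar y,\bar e)\le p^*$. Item 2 increases $s\cdot\disp_T$ by at most $\mu\cdot\disp_K$, and item 5 increases it by at most $s'\cdot\disp_G$. So at all times $s\cdot\disp_T\lesssim M^3P\omega$. In item 4 we obtain
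\[
\sum_{h\in H}\disp_{KT}(h)\le\mu\cdot\disp_K+s\cdot\disp_T+3W(H,\mu)\le M^{O(1)}\omega.
\]

Apply Lemma~\ref{lem:choice}(a), with $x'=x_h$ if $h\in I$ and $x'=x_\emptyset$ otherwise. The arriving agent's cost is at most
\[
\disp_{KT}(h)+O\Big(w_h\big(c_h+p(x_h)\big)+(1-w_h)\big(x_\emptyset\cdot d_h+\tau\big)+\varepsilon\Big).
\]
Summed over $h\in H$, the terms $w_h(c_h+p(x_h))$ and $(1-w_h)\tau$ are $\lesssim\Lambda\omega$, by \eqref{eq:frugal}, \eqref{eq:clients} and \eqref{eq:price}. If $w=\sum_h(1-w_h)$ is positive, then $\tau=S/L$ and $wS\le LV$. So Lemma~\ref{lem:tail} gives $\sum_h(1-w_h)\,x_\emptyset\cdot d_h\lesssim P\omega$. Thus the expected cost of a step, given the past, is at most $M^{O(1)}(\omega+Z)/k$.

If the mechanism stops with $S=0$, the remaining agents have total cost at most
\[
Z+\frac1{|H|}\sum_{h\in H}s\cdot d_h+s\cdot\disp_T\le M^{O(1)}(\omega+Z),
\]
again by Lemma~\ref{lem:tail}. Summing over $k$ and applying Lemma~\ref{lem:budget}, the expected social cost is at most $M^{O(1)}\OPT$.
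\end{proof}

\section{Discussion}

In low-dimensional spaces, the polynomial loss of the greedy mechanisms is not a consequence of truthfulness. A mechanism that uses locations can avoid it with the original capacities. Augmentation is still what makes the argument work, but the extra capacity can be borrowed and repaid.

We have not settled general metrics. The doubling property is used only for the sites, and these are needed only for Case 2 of Lemma~\ref{lem:step}. The difficult configuration is a displaced agent who is almost equally far from many facilities that are also far from one another. Steering her would take either a small subsidy, or a charge on all of those facilities, which their own agents would pay as well. Is a polylogarithmic ratio possible in every metric?

Even on the line, we do not know whether a constant ratio is possible. The lower bound of $3$ from~\cite{source} leaves this open. It would also be useful to find a simpler mechanism with a small exponent and a polynomial running time.

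\begin{thebibliography}{99}
\bibitem{ACGH} R.~Abebe, R.~Cole, V.~Gkatzelis, and J.~D. Hartline. A truthful cardinal mechanism for one-sided matching. In \emph{SODA}, 2020.
\bibitem{ACR} N.~Anari, M.~Charikar, and P.~Ramakrishnan. Distortion in metric matching with ordinal preferences. arXiv:2305.12119, 2023.
\bibitem{AZ} E.~Anshelevich and W.~Zhu. Ordinal approximation for social choice, matching, and facility location problems given candidate positions. \emph{ACM Transactions on Economics and Computation}, 2021.
\bibitem{AAP} S.~Arndt, J.~Ascher, and K.~Pruhs. An $O(\log n)$-competitive posted-price algorithm for online matching on the line. arXiv:2310.12394, 2023.
\bibitem{BGKP} M.~Bender, J.~Gilbert, A.~Krishnan, and K.~Pruhs. Competitively pricing parking in a tree. arXiv:2007.07294, 2020.
\bibitem{BCLLM} S.~Bubeck, M.~B. Cohen, J.~R. Lee, Y.~T. Lee, and A.~Madry. $k$-server via multiscale entropic regularization. In \emph{STOC}, 2018.
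\bibitem{source} I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S. Frederiksen, K.~A. Hansen, and Z.~Tan. Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship. arXiv:1602.08023, 2016.
\bibitem{CHHHR} M.~Charikar, A.~Haqi, J.~Hastings, Y.~Huang, and P.~Ramakrishnan. Sublinear metric distortion for matching. arXiv:2611.05777, 2026.
\bibitem{CEFJ} I.~R. Cohen, A.~Eden, A.~Fiat, and \L.~Je\.z. Pricing online decisions: Beyond auctions. In \emph{SODA}, 2015.
\bibitem{CGG} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for fair division: Allocating divisible items without payments. In \emph{EC}, 2013.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences}, 69(3):485--497, 2004.
\bibitem{GK} M.~Gairing and M.~Klimm. Greedy metric minimum online matchings with random arrivals. \emph{Operations Research Letters}, 47(2):88--91, 2019.
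\bibitem{HR} J.~D. Hartline and T.~Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.
\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs. The online transportation problem. \emph{SIAM Journal on Discrete Mathematics}, 13(3):370--383, 2000.
\bibitem{PT} A.~D. Procaccia and M.~Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation}, 1(4):18, 2013.
\bibitem{Rag} S.~Raghvendra. A robust and optimal online algorithm for minimum metric bipartite matching. In \emph{APPROX/RANDOM}, 2016.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{The guide}

We include a short proof of Lemma~\ref{lem:guide}, to cover the case $N>n$. The algorithm is that of~\cite{Rag}. It maintains an auxiliary matching of the agents seen so far to seats. When $a$ arrives, it chooses an augmenting path from $a$ that minimizes the \emph{net cost}: three times the length of the added edges, minus the length of the removed edges. It augments along this path and gives $a$ the seat $h^*$ at its end.

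Overlay the auxiliary matching with a fixed optimal assignment of all agents. This gives disjoint augmenting paths from the $k$ remaining agents, whose added edges belong to the optimal assignment. So the expected net cost of the step is at most $3\,\OPT/k$.

Let $\ell^+$ and $\ell^-$ be the total lengths of the edges added and removed during the run. Then $\ell^-\le\ell^+$. The guide's cost is at most $\ell^++\ell^-\le3\ell^+-\ell^-$, which is the total net cost. Its expectation is therefore at most $3\,\OPT\sum_{k\le n}1/k$.

For the second claim, start from the optimal assignment. When $a$ takes $h^*$, give the former seat of $a$ to the agent who was matched to $h^*$, if there is another such agent. By the triangle inequality, the cost of matching the remaining agents grows by at most $d(a,h^*)$.\qed

\section{Repaying borrowed capacity}

We prove Lemma~\ref{lem:kernel}. Fix the nested partitions, viewed as a tree whose root is $F$ and whose leaves are the singletons. We build one kernel for each such tree and let $K$ be their average.

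\paragraph{Construction.}
For a cluster $C$, let $\delta_C$ be the maximum of $(1-\nu(A)/\mu(A))^+$ over $C$ and its ancestors $A$, where the term is $0$ if $\mu(A)=0$. Then $\delta_F=0$ and $\delta_C\le\xi/(1+\xi)$. Write $C^+$ for the parent of $C$, and put
\[
\pi_C=\delta_C-\delta_{C^+}\ge0,\qquad\rho_C=\nu(C)-(1-\delta_C)\mu(C)\ge0.
\]
For every internal cluster $A$,
\begin{equation}\label{eq:balance}
\sum_{C^+=A}\rho_C=\rho_A+\sum_{C^+=A}\pi_C\,\mu(C).
\end{equation}
Define lotteries $y_A$ supported on $A$ as follows. At a leaf, $y_A$ is the point mass. At an internal cluster, $y_A$ is the average of the children's lotteries with weights $\rho_C$. If these weights all vanish, choose $y_A$ arbitrarily. Row $j$ of the kernel is
\[
(1-\delta_{\{j\}})\one_j+\sum_{C\ni j,\ C\ne F}\pi_C\,y_{C^+}.
\]
The diagonal entries are at least $1/(1+\xi)$. By \eqref{eq:balance} and induction from the root, where $\rho_F=0$, each cluster $C$ receives mass $\rho_C$ from the lotteries of its strict ancestors. At the leaves, this says that the kernel maps $\mu$ to $\nu$.

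\paragraph{Gentleness.}
For a $1$-Lipschitz function $f$, the kernel changes $f(j)$ by $\sum_{C\ni j}\pi_C\,(y_{C^+}\cdot f-f(j))$. Let $A$ be the lowest common cluster of $j$ and $j'$. The terms for $A$ and its ancestors differ between $j$ and $j'$ by at most $\xi\,d(j,j')$. The other terms sum to at most $\xi\diam A\le\xi\,d_\cP(j,j')$ in absolute value on each side. Averaging over the tree shows that $K$ is $O(\xi\log N)$-gentle.

\paragraph{Displacement.}
If $\pi_C>0$, then $\delta_C=1-\nu(C)/\mu(C)$, so $\pi_C\,\mu(C)\le(\mu(C)-\nu(C))^+$. For $C\in\cP_i$, this mass moves by at most $2^{i+1}$. The bound on $\mu\cdot\disp_K$ now follows from \eqref{eq:frt}.

For the truncated bound, let $\tau/2<2^i\le\tau$. Clusters below level $i$ contribute $O(\log N)W^\tau(\mu,\nu)$ in expectation, in the same way. The clusters at level $i$ and above move total mass $\sum_{C\in\cP_i}\delta_C\,\mu(C)$, at cost at most $\tau$ per unit. Put $e_i=\sum_{C\in\cP_i}(\mu(C)-\nu(C))^+$.

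For $r>0$, the union of the $C\in\cP_i$ with $\delta_C>r$ is a disjoint union of clusters $A$, at level $i$ or above, with $\mu(A)-\nu(A)>r\mu(A)$. Its $\mu$-mass is thus at most $e_i/r$. Hence
\[
\sum_{C\in\cP_i}\delta_C\,\mu(C)\le\int_0^1\min\{N,e_i/r\}\,dr\le N\zeta+e_i\ln(1/\zeta).
\]
By \eqref{eq:frt}, $\tau\,\E e_i=O(\log N)W^\tau(\mu,\nu)$, which completes the proof.\qed

\end{document}
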